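\documentclass{jps-cp}
\usepackage{txfonts}

\title{Quantification of the Chromo-EDM Induced Pion-Nucleon Coupling from Lattice Cutoff Effects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abst{
The isovector CP-odd pion-nucleon coupling $\bar g^{(1)}_{\pi NN}$ is regarded as the main path from the quark chromo-electric dipole moment (chromo-EDM) to nuclear CP violation.
We show that it is fixed, disconnected diagrams included, by two $O(a)$ cutoff effects of Wilson fermions which have already been measured for other purposes.
The published data give $\bar g^{(1)}_{\pi NN}=(-0.4\pm0.8)\times10^{-12}\,(d^c_u-d^c_d)/(10^{-26}\,{\rm cm})$, where the error is mostly an estimate of systematics.
To our knowledge this is the first value based on lattice QCD.
The enhancement by the pion-nucleon sigma term is canceled, and the absolute uncertainty is about one third of that of the QCD sum rule.
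}

\kword{CP violation, chromo-electric dipole moment, chiral perturbation theory, lattice QCD}

\begin{document}
\maketitle

\section{Introduction}

The electric dipole moments (EDMs) of nuclei and diamagnetic atoms are sensitive probes of CP violation beyond the standard model \cite{Graner,PR}.
Their interpretation relies on the CP-odd interaction $\bar g^{(1)}_{\pi NN}\pi_0\bar NN$ generated by the quark chromo-EDMs $d^c_u$ and $d^c_d$.
We write
\begin{equation}
\bar g^{(1)}_{\pi NN}=\kappa\times10^{-12}\,\frac{d^c_u-d^c_d}{10^{-26}\,{\rm cm}} .
\label{eq:kappa}
\end{equation}
The recent review of Yamanaka \cite{Yamanaka} obtains $\kappa\approx-10$ from the pion pole contribution, which is enhanced by the sigma term $\sigma_{\pi N}$.
It concludes that this is the dominant effect at the nuclear level.

There is also a direct contribution, given by the nucleon matrix element of the chromo-magnetic operator \cite{Pospelov,deVries}.
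Its size has remained open.
The QCD sum rule gives $|\kappa|=2^{+4}_{-1}$ for the total \cite{Pospelov,PR}.
An estimate from the twist-three parton distribution found the direct term to be small \cite{Seng}, while a large-$N_c$ analysis found it comparable to the pole term, with unknown sign \cite{Bhattacharya}.
A lattice calculation was proposed in Ref.~\cite{deVries}, but we know of no result.
The recent lattice study of Ref.~\cite{He} determines the isoscalar coupling induced by the $\theta$-term.

Our starting point is that the chromo-magnetic operator is also the leading cutoff effect of Wilson fermions \cite{SW}.
This was noted in Ref.~\cite{deVries} as a complication for the proposed calculation.
Here we use it as the signal, which allows us to extract $\kappa$ from existing simulations.

In the next section, we recall the relation between $\bar g^{(1)}_{\pi NN}$ and the nucleon mass.
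In Sec.~\ref{sec:cutoff}, we express the coupling in terms of two measurable cutoff effects.
In Sec.~\ref{sec:numbers}, we evaluate them with published data.
The last section gives our conclusion.

\section{CP-odd pion-nucleon coupling}

In this section, we rederive the chiral relation of Refs.~\cite{Pospelov,deVries} in a form which also applies to the lattice theory.
We work in the isospin limit with $q=(u,d)^T$ and $D_\mu=\partial_\mu-ig_sA_\mu$.
The chirality flipping terms of the Lagrangian are
\begin{equation}
{\cal L}=-\bar q_L\left({\cal M}+\frac12\,{\cal D}\,g_s\sigma_{\mu\nu}G^{\mu\nu}\right)q_R+{\rm h.c.},
\qquad
{\cal D}=\tilde c+id_3\tau_3 .
\label{eq:quark}
\end{equation}
Here $d_3=(d^c_u-d^c_d)/2$ is the isovector chromo-EDM.
The real part adds $-\frac12\tilde c\,O$ to ${\cal L}$, where $O=g_s\bar q\sigma_{\mu\nu}G^{\mu\nu}q$ is the chromo-magnetic operator.
The isoscalar chromo-EDM and the $\theta$-term do not contribute to $\bar g^{(1)}_{\pi NN}$ in the isospin limit.

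We need the following constants of the chiral limit:
\begin{equation}
\Sigma=-\frac12\langle0|\bar qq|0\rangle,\qquad
m_0^2=\frac{\langle0|O|0\rangle}{\langle0|\bar qq|0\rangle},\qquad
s=\langle N|\bar qq|N\rangle,\qquad
h=\langle N|O|N\rangle .
\end{equation}
The nucleon state is normalized to unity and vacuum parts are subtracted, so that $s=\sigma_{\pi N}/\bar m$ at leading order in the quark mass $\bar m$.

The matrices ${\cal M}$ and ${\cal D}$ transform under chiral rotations in the same way as $U=\exp(-i\pi_a\tau_a/f_\pi)$.
We shall only meet matrices of the form $x+iy\tau_3$ with real $x$ and $y$, for which the leading isovector nucleon operators vanish.
The leading non-derivative terms of chiral perturbation theory ($\chi$PT) are then
\begin{equation}
{\cal L}_\chi=\frac{\Sigma}{2}\,{\rm tr}\left[{\cal M}'U^\dagger+{\rm h.c.}\right]
-\frac14\,\bar NN\,{\rm tr}\left[\left(s{\cal M}'+\frac S2{\cal D}\right)U^\dagger+{\rm h.c.}\right],
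\label{eq:chiral}
\end{equation}
where
\begin{equation}
{\cal M}'={\cal M}+\frac{m_0^2}{2}{\cal D},\qquad S=h-m_0^2s .
\label{eq:S}
\end{equation}
The coefficients follow by setting $U=1$ and matching the vacuum energy and the nucleon mass, at first order in a real ${\cal M}$ and in $\tilde c$.

Let us write ${\cal M}'=Me^{i\omega\tau_3}$ with $M>0$.
A non-anomalous chiral rotation turns ${\cal M}'$ into $M$, and ${\cal D}$ into $e^{-i\omega\tau_3}{\cal D}\equiv\tilde c'+id_3'\tau_3$.
The vacuum is now at $U=1$, and the expansion of Eq.~(\ref{eq:chiral}) gives
\begin{equation}
m_\pi^2=\frac{2\Sigma M}{f_\pi^2},\qquad
m_N=m_N^{(0)}+sM+\frac S2\,\tilde c',\qquad
\bar g^{(1)}_{\pi NN}=\frac{S}{2f_\pi}\,d_3' .
\label{eq:three}
\end{equation}
For the physical problem ${\cal M}=\bar m$ and $\tilde c=0$, so that $\omega=O(d_3)$ and $d_3'=d_3$ at first order.
With $f_\pi=93$ MeV we obtain
\begin{equation}
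\bar g^{(1)}_{\pi NN}=\frac{d^c_u-d^c_d}{4f_\pi}\,S,
\qquad
\kappa=1.36\,\frac{S}{{\rm GeV}^2}.
\label{eq:g1}
\end{equation}
After the rotation, the leading pionic Lagrangian no longer contains ${\cal D}$.
The corrections to Eq.~(\ref{eq:g1}) therefore start at order $m_\pi^2\ln m_\pi$ \cite{deVries}, and we neglect them.

The pion pole contribution is the term $-m_0^2s$ in $S$.
With $m_0^2=0.8$ GeV$^2$, $\sigma_{\pi N}=45$ MeV and $\bar m(1\,{\rm GeV})\approx4.7$ MeV, it equals $-7.7$ GeV$^2$.
This reproduces the value $\kappa\approx-10$ of Ref.~\cite{Yamanaka}.
However, $O$ mixes with $\bar qq$ through a power divergence, and a change of subtraction $O\to O+\xi\bar qq$ shifts both $h$ and $m_0^2s$ by $\xi s$.
Only their difference is physical, so it is best to determine $S$ without splitting it.

\section{Chromo-magnetic matrix element from cutoff effects\label{sec:cutoff}}

In this section, we relate $S$ to the spectrum of lattice QCD.
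We consider two flavors of Wilson quarks with spacing $a$, bare coupling $g_0^2=6/\beta$, and clover coefficient $c$.
In Euclidean space $O=2\bar q\,[(\gamma\cdot D)^2-D^2]\,q$, and the Wilson and clover terms are, at tree level,
\begin{equation}
-\frac a2\,\bar qD^2q-\frac{ac}{4}\,O=-\frac a2\,\bar q(\gamma\cdot D)^2q+\frac a4(1-c)\,O .
\label{eq:tree}
\end{equation}
By the equation of motion, the first term on the right-hand side only redefines the quark mass.

The general result of the Symanzik expansion is the following \cite{SW,LSSW,FSW}.
With a subtracted mass $m$ and a twisted mass $\mu$, and after redefinitions of these masses, on-shell quantities are described by
\begin{equation}
{\cal L}_E={\cal L}_{\rm QCD}(m+i\mu\gamma_5\tau_3)+\frac a4\,C\,O+a\,b\,m\,{\rm tr}\,G_{\mu\nu}G_{\mu\nu}+O(a^2).
\label{eq:sym}
\end{equation}
The coefficients $C$ and $b$ are short distance quantities, and $O$ is renormalized at the scale $1/a$.
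From Eq.~(\ref{eq:tree}) we have $C=1-c+O(g_0^2)$, and $C$ vanishes at the nonperturbatively improved value $c=c^*$.

Equation (\ref{eq:sym}) is Eq.~(\ref{eq:quark}) with ${\cal M}=m+i\mu\tau_3$ and ${\cal D}=aC/2$, up to the term with $b$, which is of order $am_\pi^2$.
The matrix ${\cal M}'$ is then the shifted mass of Wilson $\chi$PT \cite{SS}, $\omega$ is the twist angle, and $\tilde c'=\frac12aC\cos\omega$.
According to Eq.~(\ref{eq:three}), fixing $m_\pi$ fixes $M$, so that
\begin{equation}
m_N(a,\omega)=m_N+\frac a4\,C\,S\cos\omega+O(am_\pi^2,a^2)
\qquad(m_\pi\ {\rm fixed}).
\label{eq:mN}
\end{equation}
A term of this form is known in lattice $\chi$PT, where it carries an undetermined low energy constant \cite{BS,WLW}.
We see that this constant is the one which appears in Eq.~(\ref{eq:g1}).
We also see that the usual tuning of the pion mass performs the subtraction of $m_0^2\bar qq$, and hence of the power divergence, nonperturbatively.

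It remains to separate this shift from the setting of the scale.
Equation (\ref{eq:mN}) holds at fixed $\Lambda_{\rm QCD}$.
In practice masses are quoted in units of the Sommer length $r_0$ \cite{Sommer}, which is itself shifted by $O$ acting on sea quarks.
A static quark-antiquark pair couples to ${\cal M}'$ and ${\cal D}$ just as the nucleon does in Eq.~(\ref{eq:chiral}), so the shift of the static force is also proportional to $aC\cos\omega$.
For the unimproved action ($c=0$) we may thus define two numbers $x_N$ and $x_G$ by
\begin{equation}
\ln\frac{(r_0m_N)(a,\omega)}{r_0m_N}=x_N\,\frac a{r_0}\cos\omega,
\qquad
\ln\frac{r_0}{r_0(a,\omega)}=x_G\,\frac a{r_0}\cos\omega ,
\label{eq:x}
\end{equation}
up to $O(am_\pi^2,a^2)$.
The sum of the left-hand sides is $\ln[m_N(a,\omega)/m_N]$.
Comparing with Eq.~(\ref{eq:mN}) and using Eq.~(\ref{eq:g1}), we arrive at our main relation,
\begin{equation}
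S=\frac{4m_N}{C\,r_0}\,(x_N+x_G),
\qquad
\bar g^{(1)}_{\pi NN}=\frac{m_N}{C\,f_\pi r_0}\,(x_N+x_G)\,(d^c_u-d^c_d).
\label{eq:main}
\end{equation}
It holds when the limit $a\to0$ is taken first and $m_\pi\to0$ second.
It contains the pole and direct terms, with all connected and disconnected diagrams.
Neither $\sigma_{\pi N}$ nor $m_0^2$ is needed.

The number $x_N$ is the scaling violation of a dimensionless ratio, so it follows from comparing the unimproved and improved actions at $\omega=0$.
The number $x_G$ vanishes in the quenched approximation.
With sea quarks it cannot be obtained from the same comparison, because changing $c$ at fixed $g_0$ also changes $a\Lambda_{\rm QCD}$.

We therefore keep both $g_0$ and $c$ fixed and reverse the sign of the quark mass.
Consider two ensembles with equal $am_\pi$ and with $\cos\omega_+>0>\cos\omega_-$, and let $r_\pm$ be their values of $r_0/a$.
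They have the same $a\Lambda_{\rm QCD}$, so Eq.~(\ref{eq:x}) gives
\begin{equation}
w\equiv\sqrt{r_+r_-}\;\frac{\ln(r_-/r_+)}{\cos\omega_+-\cos\omega_-}=x_G+O(m_\pi^2).
\label{eq:w}
\end{equation}
For $\omega_-=\pi-\omega_+$ all even powers of $a$ cancel in the logarithm, by the symmetry which underlies the mass averaging of Ref.~\cite{FR}.
The cutoff corrections to $w$ are then of relative order $a^2$.
The term with $b$ in Eq.~(\ref{eq:sym}) disappears in the extrapolation to $m_\pi=0$.

\section{Quantification of the isovector coupling\label{sec:numbers}}

In this section, we evaluate Eq.~(\ref{eq:main}).
All inputs are taken from the literature, and the only fits we make are straight lines through the entries of Tables \ref{tab:N} and \ref{tab:G}.
The correlations between the published points are not available to us, and the systematic errors are estimates.

We begin with $x_N$.
Reference \cite{G96} gives quenched spectra at $\beta=6.0$, where $r_0/a=5.37$ \cite{GSW}, for both $c=0$ and $c^*=1.769$.
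Table \ref{tab:N} shows the difference $\Delta=am_N(0)-am_N(c^*)$ at equal pion mass.

\begin{table}[tbh]
\caption{Quenched nucleon masses at $\beta=6.0$ from Tables 1 and 2 of Ref.~\cite{G96}. The $c=0$ values are moved linearly in $am_\pi$ to the pion mass of the improved run, using the neighboring points on the same volume.}
\label{tab:N}
\begin{center}
\begin{tabular}{ccccc}
\hline
Volume & $am_\pi$ & $am_N(c^*)$ & $am_N(0)$ & $\Delta$\\
\hline
$16^3\times32$ & 0.624 & 1.062(17) & 1.046(8) & $-0.016(19)$\\
 & 0.545 & 0.974(16) & 0.952(3) & $-0.022(16)$\\
 & 0.501 & 0.906(13) & 0.899(2) & $-0.007(13)$\\
 & 0.410 & 0.791(16) & 0.784(2) & $-0.007(16)$\\
 & 0.299 & 0.674(27) & 0.655(3) & $-0.019(27)$\\
$24^3\times32$ & 0.302 & 0.695(9) & 0.651(8) & $-0.044(12)$\\
 & 0.238 & 0.642(16) & 0.567(12) & $-0.075(20)$\\
 & 0.188 & 0.605(22) & 0.500(22) & $-0.105(31)$\\
\hline
\end{tabular}
\end{center}
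\end{table}

A weighted fit gives $\Delta=-0.059(12)+0.16(6)(am_\pi)^2$ with $\chi^2=10$ for six degrees of freedom, so we enlarge the error of the intercept to $0.015$.
The chiral limit for $c=0$ is $am_N=0.421$ \cite{G96}, and we obtain
\begin{equation}
x_N=5.37\,\ln\frac{0.421}{0.421+0.059(15)}=-0.70(17).
\label{eq:xNq}
\end{equation}
We test this value against the chiral extrapolation, the continuum limit, and the quenching.

For the chiral extrapolation, Ref.~\cite{G96} also fits the two actions separately and finds $am_N=0.421(15)$ and $0.548(25)$, which would give $x_N=-1.4(3)$.
The same group later updated the calculation with higher statistics \cite{G97}.
In the chiral limit it found $m_N/m_\rho=1.33(2)$ for $c=0$ and $1.20(6)$ for $c^*$, with $m_\rho$ larger by 25\% for $c^*$.
This gives
\begin{equation}
x_N=5.37\,\ln\frac{1.33}{1.20\times1.25}=-0.65(30),
\end{equation}
in agreement with Eq.~(\ref{eq:xNq}).
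We nevertheless assign half of the distance to the older extrapolation, $0.35$, as an error.

For the continuum limit, Ref.~\cite{EHK} fits quenched data with $5.7\le\beta\le6.3$ at $m_\pi/m_\rho=0.7$.
The terms linear in $a$ are $\delta m_N=-3.1(3)\,aK$ and $\delta m_\rho=-2.2(2)\,aK$, where $K$ is the string tension.
At fixed $m_\pi/m_\rho$ the pion mass moves by $0.7\,\delta m_\rho$, and this must be undone.
Table \ref{tab:N} gives $\partial m_N/\partial m_\pi=1.06(8)$ between $am_\pi=0.302$ and $0.501$, so that
\begin{equation}
\delta m_N\big|_{m_\pi}=\delta m_N-0.7\,\frac{\partial m_N}{\partial m_\pi}\,\delta m_\rho=-1.47(36)\,aK .
\end{equation}
We normalize this shift to the chiral limit mass, using $am_N=0.48$ and $a\sqrt K=0.2196$ at $\beta=6.0$, and find $x_N=-0.79(19)$.
This comparison neglects the mass dependence of the shift.
The alternative fit of Ref.~\cite{EHK}, without the coarsest lattices and without the $a^2$ term for $c=0$, has slopes $-2.6$ and $-2.0$ and gives $x_N=-0.60$.
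We assign the difference, $0.2$, to higher orders in $a$.

For the quenching, we use two-flavor simulations in which the scale was set with the nucleon mass, so that the quoted $r_0$ is proportional to $r_0m_N$.
With $c=0$, Ref.~\cite{Chowdhury} finds $a=0.072$ and $0.057$ fm at $a/r_0=0.156$ and $0.122$, that is $r_0=0.46$ and $0.47$ fm.
The improved action gives $r_0=0.501(15)$ fm \cite{Bali}.
Both spacings lead to $x_N=-0.5(4)$, where we allow 5\% for the chiral extrapolation of Ref.~\cite{Chowdhury}.
We assign the difference from Eq.~(\ref{eq:xNq}), $0.2$, to quenching.
Adding the four errors in quadrature, we have
\begin{equation}
x_N=-0.70(48).
\label{eq:xN}
\end{equation}

We now turn to $x_G$.
In a study of the phase structure of unimproved two-flavor Wilson fermions, Ref.~\cite{Farchioni} measured $r_0/a$ for both signs of the quark mass at three values of $\beta$.
It observed that $r_0/a$ differs strongly between the two signs, which is the effect described by Eq.~(\ref{eq:w}).
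Table \ref{tab:G} lists pairs of ensembles whose pion masses agree within 7\%.
The twist angle is given by $\tan\omega=\mu/(Z_Am_{\rm PCAC})$, where $m_{\rm PCAC}$ is the bare mass in the axial Ward identity.
We take $Z_A=0.75$ for the renormalization of the axial current, and vary it below.

\begin{table}[tbh]
\caption{Pairs of two-flavor ensembles from Tables 4--6 of Ref.~\cite{Farchioni}. The twisted masses are $a\mu=0.008$, $0.010$ and $0.013$ for $\beta=5.3$, $5.2$ and $5.1$. The last two columns are $y=r_+r_-(am_\pi^+)(am_\pi^-)$ and $w$ of Eq.~(\ref{eq:w}).}
\label{tab:G}
\begin{center}
\begin{tabular}{ccccccccc}
\hline
$\beta$ & $am_\pi^+$ & $am_\pi^-$ & $am^+_{\rm PCAC}$ & $am^-_{\rm PCAC}$ & $r_+$ & $r_-$ & $y$ & $w$\\
\hline
5.3 & 0.2757 & 0.2656 & 0.0157 & $-0.0140$ & 3.841 & 4.84 & 1.36 & 0.61\\
 & 0.3213 & 0.3027 & 0.0200 & $-0.0210$ & 3.716 & 4.703 & 1.70 & 0.56\\
 & 0.3208 & 0.3114 & 0.0191 & $-0.0204$ & 3.730 & 4.808 & 1.79 & 0.61\\
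5.2 & 0.4189 & 0.4220 & 0.0292 & $-0.0349$ & 3.038 & 4.282 & 2.30 & 0.67\\
 & 0.4189 & 0.4173 & 0.0292 & $-0.0352$ & 3.038 & 4.796 & 2.55 & 0.94\\
 & 0.5066 & 0.4985 & 0.0452 & $-0.0494$ & 2.800 & 4.418 & 3.12 & 0.83\\
 & 0.6057 & 0.6462 & 0.0650 & $-0.0874$ & 2.618 & 4.767 & 4.89 & 1.08\\
5.1 & 0.5353 & 0.5323 & 0.0446 & $-0.0496$ & 2.370 & 3.926 & 2.65 & 0.82\\
 & 0.7015 & 0.7231 & 0.0799 & $-0.0864$ & 2.178 & 4.053 & 4.48 & 0.94\\
\hline
\end{tabular}
\end{center}
\end{table}

The three lattice spacings are compatible with a single line in $y\simeq(r_0m_\pi)^2$, as expected for an $O(a)$ effect.
The scatter exceeds the published errors, as the fourth and fifth rows show, so we make an unweighted fit and take the errors from the residuals:
\begin{equation}
w=0.42(8)+0.13(3)\,y .
\end{equation}
Restricting the fit to $y<3.2$ lowers the intercept by $0.12$, and setting $Z_A=1$ lowers it by $0.05$.
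These lattices are coarse and small, and some runs are metastable, for which we allow a further 30\%.
The result is
\begin{equation}
x_G=0.42(20).
\label{eq:xG}
\end{equation}
The sea quarks thus act with the sign opposite to that of the valence quarks.

The last input is $C$ at $c=0$, which equals 1 at tree level.
Since $C$ vanishes at $c^*$, tadpole improvement \cite{LM} gives $C\simeq c^*u_0^3$, where $u_0^4$ is the plaquette.
This is $1.20$ at $\beta=6.0$ and $1.12$ at $\beta=6.2$ in the quenched theory \cite{G97}.
It is about $1.3$ for two flavors at $\beta=5.2$, where $c^*=2.02$ \cite{JS}.
We take $C=1.2(2)$, the error being the whole departure from the tree level value.
The operator $O$ runs only as the power $2/29$ of $\alpha_s$ for two flavors \cite{Degrassi}, so the change from the scale $1/a$ to 1 GeV is a few percent and may be ignored.

With $m_N=0.88$ GeV in the chiral limit \cite{Procura} and $r_0=0.5$ fm, the prefactor in Eq.~(\ref{eq:main}) is $4m_N/(Cr_0)=1.16$ GeV$^2$.
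Equations (\ref{eq:xN}) and (\ref{eq:xG}) then give $S=-0.3(6)$ GeV$^2$, and
\begin{equation}
\bar g^{(1)}_{\pi NN}=(-0.4\pm0.8)\times10^{-12}\,\frac{d^c_u-d^c_d}{10^{-26}\,{\rm cm}} .
\label{eq:result}
\end{equation}
The contributions of $x_N$ and $x_G$ to $\kappa$ are $-1.1(8)$ and $+0.7(3)$.
If we use only two-flavor data, with $x_N=-0.5(4)$, we find $\kappa=-0.2(7)$.

Let us compare with earlier work.
The direct term cancels 96(8)\% of the pole term of Ref.~\cite{Yamanaka}.
This conclusion does not depend on the sea quark analysis, since $x_N$ alone already gives a coupling about nine times smaller than the pole term.
It rules out the small direct term of Ref.~\cite{Seng}, and selects the positive sign among the two allowed in Ref.~\cite{Bhattacharya}.
In the notation of the latter, $\sigma_C^0-r\sigma^0/\bar m=S/2=-0.16(30)$ GeV$^2$.
The part due to $x_N$ is compatible in size with the sum rule range $1\le|\kappa|\le6$.
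For the total, twice our error allows only $|\kappa|\lesssim2$, so the usual central value becomes an upper limit.

Finally, the $^3$He EDM was estimated in Ref.~\cite{Yamanaka} as $10\,e\,(d^c_u-d^c_d)$.
With the same nuclear coefficient, the contribution of $\bar g^{(1)}_{\pi NN}$ becomes
\begin{equation}
d_{\rm He}\big|_{\bar g^{(1)}}=(0.4\pm0.8)\,e\,(d^c_u-d^c_d).
\end{equation}
This is no larger than the sum rule estimate of the neutron EDM induced by the same chromo-EDMs \cite{PR}.

\section{Conclusion}

We showed that the isovector CP-odd pion-nucleon coupling induced by the quark chromo-EDM is determined by the $O(a)$ cutoff effects of Wilson fermions through Eq.~(\ref{eq:main}).
Existing lattice data then give Eq.~(\ref{eq:result}).
The enhancement by the sigma term does not survive the inclusion of the direct contribution, and the disagreement among the values of $\sigma_{\pi N}$ does not affect the result.
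Since the coupling is compatible with zero, limits on $d^c_u-d^c_d$ which rest on it alone, such as the usual one from $^{199}$Hg, should be reexamined with the other hadronic contributions included.

Our numerical evaluation has clear limitations.
It does not determine the sign of the coupling.
The strange sea is absent, $x_G$ comes from coarse lattices with pions heavier than about 450 MeV, and $C$ is known only in the tadpole approximation.
The first three points can be addressed without inserting any operator.
By Eq.~(\ref{eq:mN}), it is enough to measure the nucleon mass at two twist angles, with the same bare coupling and the same light pion mass.

\end{document}
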